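\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\claim}[1]{\medskip\noindent\textsc{Claim #1}:}

\begin{document}
\title[The representation problem]{The representation problem for B\'ezout monoids and Pr\"ufer lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the question of whether the Jaffard--Kaplansky--Ohm theorem extends to rings with zero divisors. It has been conjectured that every B\'ezout monoid is the monoid of principal ideals of a B\'ezout ring, or equivalently that every Pr\"ufer lattice is the lattice of ideals of a commutative ring. We give a counterexample of Krull dimension one and a reduced counterexample of dimension two, and we prove that in both settings the conjecture is true in all smaller dimensions. We also show that no set of axioms, even infinitary ones, describes divisibility in B\'ezout rings.
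\end{abstract}

\maketitle

\section{Introduction}

This article deals with a basic question of abstract ideal theory: which multiplicative lattices are lattices of ideals of commutative rings? For Pr\"ufer lattices, those in which every compact element is principal in the sense of Dilworth \cite{Dil}, the answer is complete in the absence of zero divisors. The Jaffard--Kaplansky--Ohm theorem \cite[Theorem 18.6]{Gil} says that every lattice-ordered abelian group is the group of divisibility of a B\'ezout domain, and Anderson \cite[Theorem 3.4]{And} deduced that every Pr\"ufer lattice domain is the lattice of ideals of a Pr\"ufer domain. Olberding and Reinhart show that a principally generated $C$-lattice with radical factorization is a Pr\"ufer lattice \cite[Lemma 4.4]{OR}, and they record the consequence that it comes from a ring if it is a lattice domain \cite[Remark 4.7]{OR}.

When zero divisors are allowed, the place of lattice-ordered groups is taken by B\'ezout monoids, which were introduced by Bosbach \cite{Bos} and developed by \'Anh, M\'arki and V\'amos \cite{AMV}. These are the monoids of compact elements of Pr\"ufer lattices. The finitely generated ideals of an arithmetical ring form a B\'ezout monoid, and it has been conjectured that every B\'ezout monoid arises in this way. Equivalently, every B\'ezout monoid should be the monoid of principal ideals of a B\'ezout ring; see \cite{AMV} and \cite[Sections 1 and 4]{AKS}, where this is described as a major open problem. The conjecture has been proved for totally ordered monoids by Shores \cite{Sho}, for semihereditary monoids and for monoids with one minimal prime by \'Anh and Siddoway \cite{AS1,AS2}, and for Vasconcelos monoids by \'Anh, Kearnes and Szendrei \cite{AKS}.

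Our aim is to show that the conjecture is false, and to find the Krull dimension at which it fails. We prove the following.
\begin{enumerate}
\item There is a B\'ezout monoid of dimension $1$ and cardinality $\aleph_2$ that is not the monoid of principal ideals of any commutative ring, and whose associated Pr\"ufer lattice is not the lattice of ideals of any commutative ring. There is also a reduced example, of dimension $2$ and cardinality $\aleph_3$ (Corollary~\ref{cor:counter}).
\item Both dimensions are best possible. Every B\'ezout monoid whose localizations are archimedean is the monoid of principal ideals of a B\'ezout ring (Theorem~\ref{thm:arch}). This includes all B\'ezout monoids of dimension $0$ and all reduced ones of dimension $1$, of any cardinality.
\item The conjecture cannot be repaired by adding axioms. For no cardinal $\lambda$ is the class of monoids of principal ideals of B\'ezout rings closed under equivalence in the infinitary language $L_{\infty\lambda}$ (Theorem~\ref{thm:axioms}).
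\end{enumerate}

The obstruction in (1) is elementary. If an element $b$ has square roots $r_1,r_2,r_3$ up to units, then the ratios $r_j/r_i$ are controlled by $b$ where $b\ne0$, and are unconstrained where $b=0$. Using this, we write down eight chain rings and twelve homomorphisms whose monoids of principal ideals form a commutative cube, although no commutative cube of chain rings has these monoids. The passage from a diagram that cannot be lifted to a single object that cannot be represented follows the method of condensates of Gillibert and Wehrung \cite{GW}, which rests on a combinatorial argument of Kuratowski \cite{Kur}. The idea of obtaining a statement like (3) from a noncommutative diagram is due to Wehrung \cite{Weh}. We give direct proofs of the instances of these methods that we need.

Section 2 contains background on B\'ezout monoids and Pr\"ufer lattices. In Section 3 we attach a B\'ezout monoid to a cube of valuation monoids, and in Section 4 we give the two counterexamples. Section 5, which depends only on Section 2, contains the representation theorem. In Section 6 we draw the consequences for rings and lattices.

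All rings and monoids in this paper are commutative and satisfy $1\neq 0$. Homomorphisms preserve $0$ and $1$.

\section{B\'ezout monoids and Pr\"ufer lattices}

In this section we recall the two forms of the problem and collect what we need about localization. The facts are essentially known (see \cite{AMV}), but the proofs are short and we include them.

\begin{definition}\label{def:bezout} A {\it B\'ezout monoid} is a monoid $S$ with zero that has the following properties.
\begin{enumerate}
\item[(a)] Divisibility is a partial order, and any two elements have a greatest common divisor.
\item[(b)] $r\gcd(s,t)=\gcd(rs,rt)$ for all $r,s,t\in S$.
\item[(c)] If $d=\gcd(s,t)$ and $s=ds_1$, then there is $t_1\in S$ such that $t=dt_1$ and $\gcd(s_1,t_1)=1$.
\item[(d)] Any two elements have a least common multiple, the resulting lattice is distributive, and multiplication distributes over least common multiples.
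\end{enumerate}
We say that $S$ is {\it reduced} if $0$ is its only nilpotent element. A {\it valuation monoid} is a monoid with zero in which divisibility is a total order and $\sigma\rho=\sigma\rho'\neq0$ implies $\rho=\rho'$.
\end{definition}

Valuation monoids, and direct products of valuation monoids, are B\'ezout monoids. For a ring $R$, let $\cS(R)$ be the monoid of principal ideals of $R$. If $R$ is a {\it chain ring}, i.e., its ideals are totally ordered, then $R$ is local and $\cS(R)$ is a valuation monoid. A B\'ezout monoid is {\it representable} if it is isomorphic to $\cS(R)$ for some B\'ezout ring $R$.

An {\it ideal} of a B\'ezout monoid $S$ is a nonempty subset that is closed under multiples and greatest common divisors. An ideal is {\it prime} if its complement contains $1$ and is multiplicatively closed. (In \cite{AMV} these are called filters and $m$-prime filters.) The {\it dimension} of $S$ is the supremum of the lengths of chains of primes. The usual proof of Krull's lemma shows that an ideal disjoint from a submonoid of $S$ is contained in a prime disjoint from that submonoid. The primes form a topological space with basic open sets $\cU(u)=\{p\mid u\notin p\}$, $u\in S$.

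\begin{notation}\label{not:loc} Let $p$ be a prime of $S$. The relation ``$s\mid ut$ for some $u\notin p$'' is a preorder that is compatible with multiplication. We denote the associated quotient monoid by $S_p$, and the class of $s$ by $s_p$. Thus $s_p\mid t_p$ if and only if $s\mid ut$ for some $u\notin p$. In particular, $s_p=1$ if and only if $s\notin p$, and $s_p=0$ if and only if $us=0$ for some $u\notin p$.
\end{notation}

\begin{lemma}\label{lem:local} Let $S$ be a monoid with zero that satisfies {\rm(a)--(c)} of Definition~{\rm\ref{def:bezout}}, and let $s,t\in S$.
\begin{enumerate}
\item For each prime $p$, $S_p$ is a valuation monoid and $\gcd(s,t)_p=\gcd(s_p,t_p)$.
\item $s\mid t$ if and only if $s_p\mid t_p$ for every prime $p$.
\item A relation $s_p\mid t_p$ or $s_p=t_p$ that holds at $p$ holds on a neighborhood of $p$.
\item Let $\sigma_p\in S_p$ be given for every prime $p$. If each prime has a neighborhood on which the $\sigma_q$ are the images of a single element of $S$, then there is a unique $r\in S$ with $r_p=\sigma_p$ for all $p$.
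\item $S$ is a B\'ezout monoid.
\end{enumerate}
\end{lemma}

\begin{proof} (1) Write $d=\gcd(s,t)$, $s=ds_1$ and $t=dt_1$ with $\gcd(s_1,t_1)=1$. One of $s_1,t_1$ lies outside $p$, so $d_p$ is equal to $s_p$ or $t_p$ and divides both. For the cancellation property it is now enough to show that $s_pc_p=s_p$ with $c\in p$ implies $s_p=0$. We have $us=c's$ for some $u\notin p$ and $c'\in p$. Write $e=\gcd(u,c')$, $u=eu_1$ and $c'=ec_1$ with $\gcd(u_1,c_1)=1$. Then $e\notin p$ and $c_1\in p$. The element $x=es$ satisfies $xu_1=xc_1$, so $x=\gcd(xu_1,xc_1)=xc_1$. Applying (c) to $x$ and $0$, we find $y$ with $xy=0$ and $\gcd(c_1,y)=1$. Then $ey\notin p$ and $eys=0$.

(2) If $s_p\mid t_p$ for all $p$, then the ideal $\{u\mid s\text{ divides }ut\}$ is contained in no prime, and so it contains $1$. The converse is clear.

(3) If $s\mid ut$, then $s_q\mid t_q$ for all $q\in\cU(u)$.

(4) By Krull's lemma, finitely many of the given neighborhoods cover the space of primes. So there are $u_1,\ldots,u_m,s_1,\ldots,s_m\in S$ such that the sets $\cU(u_i)$ form a cover and $\sigma_q=(s_i)_q$ for $q\in\cU(u_i)$. The ideal $\{c\mid s_j\text{ divides }cs_i\}$ is contained in no prime of $\cU(u_iu_j)$. Hence there is $N$ such that $s_j\mid(u_iu_j)^Ns_i$ for all $i,j$. If $p\in\cU(u_j)$, then $\sigma_p=(u_j^Ns_j)_p$ divides every $(u_i^Ns_i)_p$. Thus $r=\gcd(u_1^Ns_1,\ldots,u_m^Ns_m)$ is as required. Uniqueness follows from (2).

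(5) In the notation of (1), the image of $ds_1t_1$ in $S_p$ is the least common multiple of $s_p$ and $t_p$. By (2), $ds_1t_1$ is the least common multiple of $s$ and $t$, and the laws in (d) can be checked in the totally ordered monoids $S_p$.
\end{proof}

For multiplicative lattices we use the terminology of \cite{OR}. A {\it $C$-lattice} is a multiplicative lattice $\cL$ in which the compact elements form a submonoid $\cL^*$ and every element is a join of compact elements. An element $x$ is {\it $\ell$-principal} if
\[
y\wedge zx=((y:x)\wedge z)x\quad\text{and}\quad y\vee(z:x)=((yx\vee z):x)
\]
for all $y,z\in\cL$. A {\it Pr\"ufer lattice} is a $C$-lattice whose compact elements are all $\ell$-principal. For a B\'ezout monoid $S$, let $\cL(S)$ be the lattice of ideals of $S$, with the product $IJ=\{st\mid s\in I,\ t\in J\}$.

\begin{lemma}\label{lem:lattice} If $S$ is a B\'ezout monoid, then $\cL(S)$ is a Pr\"ufer lattice and $\cL(S)^*\cong S$. If $\cL$ is a Pr\"ufer lattice, then $\cL^*$ is a B\'ezout monoid and $\cL\cong\cL(\cL^*)$.
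\end{lemma}

\begin{proof} The join of two ideals $I,J$ of $S$ is $\{\gcd(i,j)\mid i\in I,\ j\in J\}$. It is routine that $\cL(S)$ is a $C$-lattice whose compact elements are the ideals $sS$, and that $sS$ satisfies the first identity above. For the second we must show that if $cs=\gcd(is,j)$ with $i\in I$ and $j\in J$, then $c\in I\vee(J:sS)$. Let $p$ be a prime. If $(cs)_p$ is $0$ or $j_p$, then $uc\in(J:sS)$ for some $u\notin p$. Otherwise $c_p=i_p$ by cancellation, and $uc\in I$ for some $u\notin p$. So the ideal $\{u\mid uc\in I\vee(J:sS)\}$ lies in no prime, and hence contains $1$.

Now let $\cL$ be a Pr\"ufer lattice. If $s\leq t$ are compact, then $s=(s:t)t$, and by compactness $s=ct$ with $c$ compact. Thus divisibility in $\cL^*$ is the reverse of the order, and (a) and (b) hold with $\gcd(s,t)=s\vee t$. Let $d=s\vee t$, $s=ds_1$ and $t=dt_0$. Then $d(s_1\vee t_0)=d$, so $s_1\vee t_0\vee(0:d)=1$. Choose a compact $c\leq(0:d)$ with $s_1\vee t_0\vee c=1$. Then $t_1=t_0\vee c$ satisfies (c), and $\cL^*$ is a B\'ezout monoid by Lemma~\ref{lem:local}(5). The map $x\mapsto\{s\in\cL^*\mid s\leq x\}$ is an isomorphism onto $\cL(\cL^*)$.
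\end{proof}

The $\ell$-prime elements of $\cL(S)$ are the primes of $S$. If $R$ is a B\'ezout ring, then $\cL(\cS(R))$ is isomorphic to the multiplicative lattice of ideals of $R$. Our counterexamples will exclude the following much weaker kind of representation.

\begin{definition}\label{def:weak} A {\it weak representation} of a B\'ezout monoid $S$ is a map $v:R\to S$ from a ring $R$ such that the following hold for all $r,r'\in R$.
\begin{enumerate}
\item[(R1)] $v(0)=0$, $v(1)=1$ and $v(rr')=v(r)v(r')$.
\item[(R2)] $\gcd(v(r),v(r'))$ divides $v(r+r')$.
\item[(R3)] If $v(r)\mid v(r')$, then $r'\in rR$.
\item[(R4)] Every element of $S$ is the greatest common divisor of finitely many elements of $v(R)$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:weak} Let $R$ be any ring. If $S\cong\cS(R)$, or if $\cL(S)$ is isomorphic to the multiplicative lattice of ideals of $R$, then we obtain a weak representation by sending $r$ to the element of $S$ that corresponds to $rR$. The second case occurs whenever $R$ is arithmetical and $S$ is isomorphic to its monoid of finitely generated ideals, since divisibility of such ideals is reverse inclusion.
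\end{remark}

\section{Cubes of valuation monoids}

In this section we build a B\'ezout monoid from a finite diagram of valuation monoids, as a condensate in the sense of \cite{GW}. We then show that a weak representation of this monoid yields chain rings that behave, with respect to finitely many chosen elements, as if they formed a commutative diagram.

\begin{definition}\label{def:cube} An {\it $n$-cube} $\cV$ consists of valuation monoids $V_I$ for $I\subseteq\{1,\ldots,n\}$ and homomorphisms $f_{I,J}:V_I\to V_J$ for $I\subseteq J$, such that $f_{I,I}$ is the identity and $f_{J,K}f_{I,J}=f_{I,K}$.
\end{definition}

The maps $f_{I,J}$ preserve divisibility. Since the $V_I$ are totally ordered, they also preserve greatest common divisors and least common multiples.

\begin{notation}\label{not:cond} Let $\cV$ be an $n$-cube, let $\lambda$ be an infinite regular cardinal, and let $\Omega=(\Omega_1,\ldots,\Omega_n)$ be sets of cardinality at least $\lambda$ that do not contain the symbol $\infty$.
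\begin{enumerate}
\item $X=\prod_{i=1}^n(\Omega_i\cup\{\infty\})$. The {\it type} of $x\in X$ is $I(x)=\{i\mid x_i\neq\infty\}$, and $V_x=V_{I(x)}$.
\item A {\it box} is a tuple $F=(F_1,\ldots,F_n)$ with $F_i\subseteq\Omega_i$ and $|F_i|<\lambda$. The point $x|F$ is obtained from $x$ by replacing each coordinate $x_i\notin F_i$ with $\infty$. We put $X_F=\{x\in X\mid x|F=x\}$.
\item $S[F]$ is the monoid of all $s\in\prod_{x\in X}V_x$ such that
\[
s(x)=f_{I(x|F),I(x)}\bigl(s(x|F)\bigr)\quad\text{for all }x\in X.
\]
\item $S_\lambda(\cV,\Omega)=\bigcup_FS[F]$, where $F$ runs over all boxes.
\end{enumerate}
\end{notation}

Restriction is an isomorphism $S[F]\cong\prod_{x\in X_F}V_x$. If $F_i\subseteq F_i'$ for all $i$, then $S[F]\subseteq S[F']$. Since $\lambda$ is regular, any set of fewer than $\lambda$ elements of $S_\lambda(\cV,\Omega)$ lies in a single $S[F]$.

\begin{lemma}\label{lem:cond} Let $S=S_\lambda(\cV,\Omega)$.
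\begin{enumerate}
\item $S$ is a B\'ezout monoid in which divisibility and greatest common divisors are computed pointwise, and each evaluation $S\to V_x$ is onto. If all $V_I$ are reduced, then so is $S$.
\item If $\lambda=\aleph_0$, then $\dim S=\max_I\dim V_I$. If in addition all $V_I$ are countable, then $|S|=\max_i|\Omega_i|$.
\end{enumerate}
\end{lemma}

\begin{proof} (1) Each $S[F]$ is a product of valuation monoids. Divisibility, greatest common divisors and least common multiples in $S[F]$ are computed pointwise on $X_F$, and hence on $X$. The axioms therefore pass to the directed union. Every $x$ lies in some $X_F$, so evaluation at $x$ is onto.

(2) A finite chain of primes of $S$ contracts to a chain of the same length in some $S[F]$. As $X_F$ is finite, this chain comes from a single factor $V_x$. Conversely, a chain of primes of $V_x$ pulls back to $S$. There are $\max_i|\Omega_i|$ boxes, and each $S[F]$ is countable if the $V_I$ are. Finally, for each $\beta\in\Omega_i$, $S$ contains the element that is $0$ where $x_i=\beta$ and $1$ elsewhere.
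\end{proof}

For the rest of this section, $v:R\to S$ is a weak representation of $S=S_\lambda(\cV,\Omega)$, and $v_x(r)=v(r)(x)$ for $x\in X$ and $r\in R$.

\begin{lemma}\label{lem:stalk} For each $x\in X$, the set $P_x=\{r\in R\mid v_x(r)=0\}$ is an ideal, $R_x=R/P_x$ is a chain ring, and $v_x$ induces an isomorphism $\cS(R_x)\cong V_x$.
\end{lemma}

\begin{proof} By (R1) and (R2), $P_x$ is an ideal and $v_x$ is constant on its cosets. Since $V_x$ is totally ordered, (R4) shows that $v_x$ is onto. It remains to prove that if $v_x(r)\mid v_x(r')$, then $r'\in rR+P_x$.

Choose a box $F$ with $x\in X_F$ and $v(r),v(r')\in S[F]$. Let $e\in S[F]$ be $1$ at $x$ and $0$ at the other points of $X_F$. Then $ev(r)\mid ev(r')$. By (R4) there is $w\in R$ with $e\mid v(w)$ and $v_x(w)=1$. Thus $v(wr)\mid v(wr')$, and (R3) gives $t\in R$ with $w(r'-rt)=0$. Applying $v_x$, we obtain $r'-rt\in P_x$.
\end{proof}

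For $\alpha\in\Omega_1\times\cdots\times\Omega_n$, let $\alpha_I\in X$ be the point of type $I$ that agrees with $\alpha$ on $I$. The next lemma is a version of Kuratowski's argument \cite{Kur}.

\begin{lemma}\label{lem:free} Suppose that $\lambda\leq|\Omega_1|<\cdots<|\Omega_n|$, and let a finite set $E(x)\subseteq R$ be given for each $x\in X$. Then there is $\alpha\in\Omega_1\times\cdots\times\Omega_n$ such that
\begin{equation}\label{eq:T}
v_{\alpha_J}(r)=f_{I,J}\bigl(v_{\alpha_I}(r)\bigr)\quad\text{whenever }I\subseteq J\text{ and }r\in E(\alpha_I).\tag{T}
\end{equation}
\end{lemma}

\begin{proof} For each $x$ choose a box $F(x)$ with $v(E(x))\subseteq S[F(x)]$. We choose $\alpha_n,\alpha_{n-1},\ldots,\alpha_1$ in this order. At step $i$, consider the union of the sets $F_i(x)$ over all $x$ with $x_i=\infty$ and $x_j\in\{\alpha_j,\infty\}$ for every $j>i$. This union has cardinality at most $|\Omega_{i-1}|$ if $i>1$, and less than $\lambda$ if $i=1$. So we may choose $\alpha_i\in\Omega_i$ outside it.

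Now let $I\subseteq J$ and $F=F(\alpha_I)$. By construction $\alpha_i\notin F_i$ for all $i\notin I$. Hence $\alpha_J|F=\alpha_I|F$. If $y$ denotes this point and $s\in S[F]$, then
\[
s(\alpha_J)=f_{I(y),J}(s(y))=f_{I,J}\bigl(f_{I(y),I}(s(y))\bigr)=f_{I,J}(s(\alpha_I)).\qedhere
\]
\end{proof}

\begin{notation}\label{not:choice} Using Lemma~\ref{lem:stalk}, we fix for every $x\in X$ maps $c_x:V_x\to R$ and $d_x:R\times R\to R$ such that $v_x(c_x(\sigma))=\sigma$ for all $\sigma\in V_x$, and
\[
r'=d_x(r,r')\,r\ \text{ in }R_x\quad\text{whenever }v_x(r)\mid v_x(r').
\]
When $\alpha$ is understood, we write $v_I,R_I,c_I,d_I$ for the objects attached to $\alpha_I$. We also abbreviate $\{1,2\}$ to $12$, and so on.
\end{notation}

We will use \eqref{eq:T} mainly in the following form: if $r\in E(\alpha_I)$ is zero (resp.\ a unit) in $R_I$, then it is zero (resp.\ a unit) in $R_J$ for all $J\supseteq I$.

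\section{Examples: Monoids that do not come from rings}

We now give the two cubes. Each is most easily described by a diagram of rings that commutes only up to units.

\begin{definition}\label{def:twisted} A {\it twisted cube} consists of chain rings $A_I$ for $I\subseteq\{1,\ldots,n\}$ and ring homomorphisms $A_I\to A_{I\cup\{j\}}$ for $j\notin I$, such that the induced diagram of monoids $V_I=\cS(A_I)$ commutes. We call this diagram the {\it associated $n$-cube}.
\end{definition}

It suffices to check commutativity on the two-dimensional faces. In this section $k$ is a field, $\pi$ and $a$ are indeterminates, $K=k(\pi)$ and $D=k[\pi]_{(\pi)}$. All ring homomorphisms are $k$-linear, and we denote a principal ideal by a generator.

\begin{example}\label{ex:three} Let $n=3$, and put
\begin{gather*}
A_1=A_2=A_3=A_{13}=A_{23}=k[a]/(a^3),\qquad A_\emptyset=k+ka^2\subseteq k[a]/(a^3),\\
A_{123}=K[a]/(a^2),\qquad A_{12}=D+Ka\subseteq A_{123}.
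\end{gather*}
The maps $A_\emptyset\to A_i$ and $A_{12}\to A_{123}$ are the inclusions. The map $A_2\to A_{12}$ sends $a$ to $\pi a$, and each of the remaining maps sends $a$ to $a$. These are chain rings, with
\begin{gather*}
V_\emptyset=\{1,a^2,0\},\qquad V_i=V_{13}=V_{23}=\{1,a,a^2,0\},\qquad V_{123}=\{1,a,0\},\\
V_{12}=\{\pi^m\mid m\geq0\}\cup\{\pi^ma\mid m\in\mathbb{Z}\}\cup\{0\}.
\end{gather*}
The face from $A_\emptyset$ to $A_{12}$ commutes, since $a^2$ goes to $0$ along both routes. The only face that does not commute is the one from $A_2$ to $A_{123}$. There the two images of $a$ are $\pi a$ and $a$, which are associated in $A_{123}$. So this is a twisted cube. The monoid $V_{12}$ has dimension $1$, and the others have dimension $0$.
\end{example}

\begin{theorem}\label{thm:three} Let $\cV$ be the $3$-cube associated with Example~{\rm\ref{ex:three}}. If $\lambda\leq|\Omega_1|<|\Omega_2|<|\Omega_3|$, then $S_\lambda(\cV,\Omega)$ has no weak representation.
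\end{theorem}

\begin{proof} Assume that $v:R\to S_\lambda(\cV,\Omega)$ is a weak representation. For $\alpha\in\Omega_1\times\Omega_2\times\Omega_3$, define the following elements of $R$, where $i<j$ in the last two:
\begin{gather*}
b=c_\emptyset(a^2),\qquad r_i=c_i(a),\qquad u_i=d_i(r_i^2,b),\\
t_{ij}=d_{ij}(r_i,r_j),\qquad w_{ij}=u_i-u_jt_{ij}^2.
\end{gather*}
Put
\[
E(\alpha_\emptyset)=\{b\},\qquad E(\alpha_{\{i\}})=\{r_i,\ u_i,\ b-u_ir_i^2\},\qquad E(\alpha_{\{i,j\}})=\{r_j-t_{ij}r_i,\ w_{ij}\},
\]
and $E(\alpha)=\emptyset$. The elements listed in $E(\alpha_I)$ depend only on $\alpha_I$, so this defines $E(x)$ for every $x\in X$. Fix $\alpha$ as in Lemma~\ref{lem:free}.

\claim{1} If $i\in J$, then in $R_J$ the element $u_i$ is a unit and $b=u_ir_i^2$.

\medskip

By \eqref{eq:T}, $v_i(b)=a^2=v_i(r_i^2)$. Hence $b=u_ir_i^2$ in $R_i$. Since $a^2\neq0$ in $V_i$, cancellation gives $v_i(u_i)=1$. Now apply \eqref{eq:T}.

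\claim{2} For $i<j$ we have $r_j=t_{ij}r_i$ in $R_{ij}$ and in $R_{123}$.

\medskip

By \eqref{eq:T}, $v_{ij}(r_i)=v_{ij}(r_j)=a$, with the single exception that $v_{12}(r_2)=\pi a$. In each case $v_{ij}(r_i)\mid v_{ij}(r_j)$. So the equation holds in $R_{ij}$, and by \eqref{eq:T} it holds in $R_{123}$.

\claim{3} In $R_{123}$, the element $w_{12}$ is a unit, while $w_{13}$ and $w_{23}$ are not.

\medskip

From Claim 2 we get $v_{12}(t_{12})a=\pi a$, so $v_{12}(t_{12})=\pi$. Thus in the local ring $R_{12}$, $w_{12}$ is the difference of the unit $u_1$ and a nonunit. It is therefore a unit in $R_{12}$, and hence in $R_{123}$. Next let $i\in\{1,2\}$. In $R_{i3}$ we have $r_i^2\neq0$, and Claims 1 and 2 give
\[
w_{i3}r_i^2=u_ir_i^2-u_3r_3^2=b-b=0.
\]
So $v_{i3}(w_{i3})\in\{a,a^2,0\}$, and \eqref{eq:T} yields $v_{123}(w_{i3})\in\{a,0\}$. This proves Claim 3.

\medskip

In $R_{123}$ we have $r_1\neq0$, because $v_{123}(r_1)=a$. By Claim 2, $(t_{13}-t_{12}t_{23})r_1=0$ in this ring. So in the residue field of $R_{123}$ we have $t_{13}=t_{12}t_{23}$, and by Claim 3 also $u_1=u_3t_{13}^2$ and $u_2=u_3t_{23}^2$. Therefore
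\[
w_{12}=u_1-u_2t_{12}^2=u_3\bigl(t_{13}^2-t_{23}^2t_{12}^2\bigr)=0
\]
in this field. This contradicts Claim 3.
\end{proof}

The argument depends on $a^2$ vanishing in $V_{12}$ while $a$ does not. To dispense with nilpotent elements, we add a fourth direction to the cube.

\begin{example}\label{ex:four} Let $n=4$, $O=k[a]_{(a)}$ and $O'=K[a]_{(a)}$. Put
\[
A_\emptyset=k,\qquad A_{12}=D+aO',\qquad A_{124}=O',\qquad A_{123}=D,\qquad A_{1234}=K,
\]
and let $A_I=O$ for the other eleven sets $I$. The map $A_2\to A_{12}$ is the substitution $a\mapsto\pi a$. The maps into $A_{123}$ and $A_{1234}$ are given by evaluation at $a=0$; in particular, $A_{123}\to A_{1234}$ is the inclusion. All remaining maps are inclusions.

The ring $A_{12}$ is a valuation domain of dimension $2$, and the other rings are fields or discrete valuation rings. The only face that does not commute is the one from $A_2$ to $A_{124}$. There the two images of $a$ are $\pi a$ and $a$, which are associated in $O'$. So this is a twisted cube, and all $V_I$ are countable and reduced.
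\end{example}

\begin{theorem}\label{thm:four} Let $\cV$ be the $4$-cube associated with Example~{\rm\ref{ex:four}}. If $\lambda\leq|\Omega_1|<\cdots<|\Omega_4|$, then $S_\lambda(\cV,\Omega)$ has no weak representation.
\end{theorem}

\begin{proof} Assume that $v:R\to S_\lambda(\cV,\Omega)$ is a weak representation. For $\alpha\in\Omega_1\times\cdots\times\Omega_4$ and $i<j<h$, define
\[
r_i=c_i(a),\qquad t_{ij}=d_{ij}(r_i,r_j),\qquad w_{ijh}=t_{ih}-t_{ij}t_{jh}.
\]
Put $E(\alpha_{\{i\}})=\{r_i\}$, $E(\alpha_{\{i,j\}})=\{t_{ij},\ r_j-t_{ij}r_i\}$ and $E(\alpha_{\{i,j,h\}})=\{w_{ijh}\}$, and let the other sets $E(x)$ be empty. Again $E(\alpha_I)$ depends only on $\alpha_I$. Fix $\alpha$ as in Lemma~\ref{lem:free}.

We have $v_{ij}(r_i)=v_{ij}(r_j)=a$, except that $v_{12}(r_2)=\pi a$. Hence $r_j=t_{ij}r_i$ in $R_J$ for all $J\supseteq\{i,j\}$. Moreover $v_{12}(t_{12})=\pi$, while $v_{ij}(t_{ij})=1$ for the other five pairs.

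Let $i<j\leq3$. The ring $R_{ij4}$ is a domain, since $V_{ij4}$ has no zero divisors. In it $r_i\neq0$ and $w_{ij4}r_i=0$. So $w_{ij4}$ is zero in $R_{ij4}$, and hence in $R_{1234}$. On the other hand, $v_{123}(t_{12})=\pi$ and $v_{123}(t_{13})=1$. So $w_{123}$ is a unit in $R_{123}$, and hence in $R_{1234}$. But in $R_{1234}$ we have
\[
t_{13}t_{34}=t_{14}=t_{12}t_{24}=t_{12}t_{23}t_{34}.
\]
Thus $w_{123}t_{34}=0$, which is impossible because both factors are units.
\end{proof}

\begin{corollary}\label{cor:counter} There are a B\'ezout monoid of dimension $1$ and cardinality $\aleph_2$, and a reduced B\'ezout monoid of dimension $2$ and cardinality $\aleph_3$, such that for each of these monoids $S$ the following hold.
\begin{enumerate}
\item $S$ is not isomorphic to the monoid of principal ideals of any ring.
\item $S$ is not isomorphic to the monoid of finitely generated ideals of any arithmetical ring.
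\item The Pr\"ufer lattice $\cL(S)$ is not isomorphic to the multiplicative lattice of ideals of any ring.
\end{enumerate}
\end{corollary}

\begin{proof} Take $\lambda=\aleph_0$ and $|\Omega_i|=\aleph_{i-1}$ in Theorems~\ref{thm:three} and~\ref{thm:four}, and apply Lemma~\ref{lem:cond} and Remark~\ref{rem:weak}.
\end{proof}

\section{Representation of locally archimedean monoids}

In this section we prove that the dimensions in Corollary~\ref{cor:counter} cannot be lowered. As in the proof of the Jaffard--Kaplansky--Ohm theorem, the ring will be a localization of an algebra of monomials. The difficulty is to choose a monoid of monomials that is small enough for every polynomial to have a value in $S$, and large enough for any two monomials to be locally comparable.

\begin{definition}\label{def:arch} A valuation monoid is {\it archimedean} if, whenever $\sigma\neq0$ and $\rho\neq1$, the element $\sigma$ divides a power of $\rho$. A B\'ezout monoid $S$ is {\it locally archimedean} if $S_p$ is archimedean for every prime $p$.
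\end{definition}

\begin{lemma}\label{lem:lowdim} A B\'ezout monoid $S$ is locally archimedean if $\dim S=0$, or if $S$ is reduced and $\dim S\leq1$.
\end{lemma}

\begin{proof} Let $p$ be a prime. If $\dim S=0$ and $c\in p$, then by Krull's lemma the submonoid $\{uc^m\mid u\notin p,\ m\geq0\}$ contains $0$. So $c_p$ is nilpotent, and $S_p$ is archimedean.

If $S$ is reduced, then so is $S_p$. Being totally ordered, $S_p$ then has no zero divisors. Suppose that $\sigma\neq0$ divides no power of $\rho\neq1$. The elements that divide no power of $\rho$ then form a prime of $S_p$ that lies strictly between the primes $\{0\}$ and $S_p\setminus\{1\}$. Taking preimages in $S$, we get $\dim S\geq2$.
\end{proof}

\begin{center}
\textit{For the rest of this section, $S$ is a locally archimedean B\'ezout monoid.}
\end{center}

We call a prime $p$ {\it integral} if $S_p\setminus\{0\}$ is multiplicatively closed. If $p$ is not integral, then every $\rho\neq1$ in $S_p$ is nilpotent. Indeed, there are nonzero $\sigma,\sigma'$ with $\sigma\sigma'=0$, and each of them divides a power of $\rho$.

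\begin{lemma}\label{lem:sep} Let $p$ be a prime, and let $y,u\in S$ with $y_p\neq0$ and $u\notin p$. Then there is $z\notin p$ such that every integral prime $q$ with $z_q\neq0$ and $y_q=0$ lies in $\cU(u)$. Every multiple of $z$ outside $p$ has the same property.
\end{lemma}

\begin{proof} Consider the ideals
\[
J=\{c\in S\mid y\text{ divides }cu^m\text{ for some }m\},\qquad N=\{c\in S\mid c_p\text{ is nilpotent}\}.
\]
Suppose that a prime $q$ contains $u$, $J$ and $N$. If $y_q\neq0$, then $y_q$ divides a power of $u_q$, so that $J\nsubseteq q$. If $y_q=0$, then $cy=0$ for some $c\notin q$. Since $y_p\neq0$, the element $c_p$ is zero if $p$ is integral, and is a nonunit in any case. Hence $c\in N$, and $N\nsubseteq q$. So no such prime exists.

It follows that $\gcd(u,c_1,c_2)=1$ for some $c_1\in J$ and $c_2\in N$. Choose $m$ and $z_0\notin p$ such that $y\mid c_1u^m$ and $z_0c_2^m=0$, and put $z=z_0u$. If $q$ is integral, $z_q\neq0$ and $y_q=0$, then $(c_1)_q=(c_2)_q=0$, and therefore $u\notin q$. The last assertion is clear.
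\end{proof}

\begin{notation}\label{not:H} Let $G$ be the free abelian group, written multiplicatively, on symbols $[s]$ for $s\in S$. For an integral prime $q$, let $\Gamma_q$ be the group of fractions of the cancellative monoid $S_q\setminus\{0\}$. Define a homomorphism $\nu_q:G\to\Gamma_q$ by
\[
\nu_q([s])=s_q\ \text{ if }s_q\neq0,\qquad\nu_q([s])=1\ \text{ if }s_q=0.
\]
We set
\[
H=\{(g,s)\in G\times S\mid s_q\in\{0,\nu_q(g)\}\text{ for every integral prime }q\}.
\]
This is a submonoid of $G\times S$ that contains $([s],s)$ for every $s\in S$.
\end{notation}

\begin{lemma}\label{lem:compare} Let $p$ be a prime, and let $(g,s),(g',s')\in H$ with $s_p\mid s'_p$ and $s'_p\neq0$. Then there are $(\gamma,e),(\gamma',e')\in H$ such that $e\notin p$, $\gamma g'=\gamma'g$ and $(es')_p=(e's)_p$.
\end{lemma}

\begin{proof} Choose $t\in S$ with $s_pt_p=s_p'$, and write $\delta=g'g^{-1}=\prod_i[s_i]^{n_i}$ with all $n_i\neq0$. It suffices to find $e\notin p$ and $e'\in S$ such that $e'_p=t_p$ and $([e]\delta,e')\in H$, for then we can take $\gamma=[e]$ and $\gamma'=[e]\delta$.

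\medskip\noindent\textsc{Case 1}: $p$ is not integral.

\medskip

Each of $t_p$ and the $(s_i)_p$ is $1$ or nilpotent. By Lemma~\ref{lem:local}(3), the same is true at every prime in some neighborhood $\cU(u)$ of $p$. So for integral $q\in\cU(u)$ we have $\nu_q(\delta)=1$ and $t_q\in\{0,1\}$. Choose $y\in S$ such that $y_p$ is nonzero and nilpotent, and let $z$ be as in Lemma~\ref{lem:sep}. After replacing $z$ with a multiple outside $p$, we may assume that $z$ annihilates a power of $y$. Then every integral $q$ with $z_q\neq0$ has $y_q=0$, and so lies in $\cU(u)$. It follows that $([z]\delta,zt)\in H$, and we take $e=z$ and $e'=zt$.

\medskip\noindent\textsc{Case 2}: $p$ is integral.

\medskip

Here $t_p=\nu_p(\delta)$. Put
\[
y=\prod_{(s_i)_p\neq0,\ n_i>0}s_i^{n_i},\qquad y'=\prod_{(s_i)_p\neq0,\ n_i<0}s_i^{-n_i}.
\]
Then $y_p=t_py'_p\neq0$. So $u_1y=u_2ty'$ for some $u_1\notin p$ and $u_2\in S$, and cancellation in $S_p$ shows that $u_2\notin p$. For an integral prime $q$ we note the following.
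\begin{equation}\label{eq:alive}
\begin{gathered}
\text{If }(yy')_q\neq0,\text{ and }(s_i)_q=0\text{ whenever }(s_i)_p=0,\\
\text{then }(u_1)_q\,\nu_q(\delta)=(u_2t)_q\text{ provided that }(u_1)_q\neq0.
\end{gathered}\tag{$*$}
\end{equation}
Indeed, under these hypotheses $\nu_q(\delta)=y_q/y'_q$.

Call $i$ {\it active} if $(s_i)_p\notin\{0,1\}$. Since $S_p$ is archimedean, Lemma~\ref{lem:local}(3) provides a multiple $u\notin p$ of $u_1u_2$ such that the following hold for all $q\in\cU(u)$.
\begin{enumerate}
\item[(i)] If $(s_i)_p$ is $0$ (resp.\ $1$), then so is $(s_i)_q$. If $t_p=1$, then $t_q=1$.
\item[(ii)] If $i$ is active, then $(s_i)_q$ divides a power of $(s_j)_q$ for every active $j$. If moreover $t_p\neq1$, then $(s_i)_q$ divides a power of $t_q$.
\end{enumerate}
Suppose that $q\in\cU(u)$ is integral and $(yy')_q=0$. Then $(s_i)_q=0$ for some active $i$, and by (ii) this holds for all active $i$. Hence $\nu_q(\delta)=1$. Also $t_q=1$ if $t_p=1$, and $t_q=0$ otherwise.

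Now apply Lemma~\ref{lem:sep} to $yy'$ and $u$ to obtain $z\notin p$. We may assume that $u_1\mid z$, and that $zs_i=0$ whenever $(s_i)_p=0$. Put $e=zu_1$ and $e'=zu_2t$. Then $e\notin p$ and $e'_p=t_p$. Let $q$ be an integral prime with $e'_q\neq0$. Then $z_q$, $t_q$ and $e_q$ are nonzero, and we must show that $e'_q=e_q\nu_q(\delta)$. If $(yy')_q\neq0$, this follows from \eqref{eq:alive}. If $(yy')_q=0$, then $q\in\cU(u)$ by the choice of $z$. In this case $(u_1)_q=(u_2)_q=1$, and $t_q=1=\nu_q(\delta)$ by the preceding paragraph. So both sides are equal to $z_q$.
\end{proof}

\begin{theorem}\label{thm:arch} Let $S$ be a locally archimedean B\'ezout monoid, and let $k$ be a field. Then $S\cong\cS(R)$ for some B\'ezout $k$-algebra $R$.
\end{theorem}

\begin{proof} For each prime $p$, let $B_p$ be the $k$-algebra with basis $G\times(S_p\setminus\{0\})$ and componentwise multiplication of basis elements, where a pair $(g,0)$ is read as $0$. For $f\in B_p$, let $v_p(f)$ be the greatest common divisor of the second components of the basis elements that occur in $f$, with $v_p(0)=0$.

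The map $v_p$ is multiplicative. To see this, regard $f$ and $f'$ as combinations of elements of $S_p$ with coefficients in the domain $k[G]$, and let $\sigma=v_p(f)$ and $\sigma'=v_p(f')$. If $\sigma\sigma'=0$, then $ff'=0$. Otherwise, by cancellation in $S_p$, the coefficient of $\sigma\sigma'$ in $ff'$ is the product of the coefficients of $\sigma$ in $f$ and of $\sigma'$ in $f'$, and all other terms involve multiples of $\sigma\sigma'$.

Map $H$ to $\prod_pB_p$ by $(g,s)\mapsto((g,s_p))_p$, and let $B$ be the $k$-subalgebra spanned by the image. We use the same symbol for an element of $H$ and its image in $B$, and we write $f_p$ for the $p$-component of $f\in B$.

\claim{1} For each $f\in B$ there is a unique $v(f)\in S$ such that $v(f)_p=v_p(f_p)$ for all $p$.

\medskip

Write $f=\sum_ic_i(g_i,s_i)$ with $c_i\in k$ and $(g_i,s_i)\in H$, and fix $p$. By Lemma~\ref{lem:local}(3), terms that vanish at $p$ vanish near $p$, and elements of $H$ that agree at $p$ agree near $p$. So, without changing $f_q$ for $q$ near $p$, we may assume that all $c_i$ are nonzero and that the $(g_i,(s_i)_p)$ are distinct basis elements of $B_p$.

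Suppose that $g_i=g_j$ with $i\neq j$. Then $p$ is not integral, since otherwise $(s_i)_p=\nu_p(g_i)=(s_j)_p$. After interchanging $i$ and $j$ if necessary, we have $(s_j)_p=(s_ic)_p$ with $c\in p$, and $c_p^m=0$ for some $m$. Both equations persist near $p$. Hence for $q$ near $p$, the equation $(s_i)_q=(s_j)_q$ forces $(s_i)_q=(s_ic^m)_q=0$.

So no cancellation occurs among the nonzero terms of $f_q$. Thus $v_q(f_q)$ is the image of the greatest common divisor of the $s_i$ for all $q$ near $p$. Claim 1 now follows from Lemma~\ref{lem:local}(4).

\medskip

The map $v:B\to S$ is multiplicative, and $v(f)=0$ only if $f=0$. It is onto, because $v([s],s)=s$. Let $T=([1],1)\in H$. For $f,f'\in B$ and sufficiently large $m$, no element of $G$ occurs in both $f$ and $T^mf'$, and so
\begin{equation}\label{eq:gcd}
v(f+T^mf')=\gcd(v(f),v(f')).\tag{$**$}
\end{equation}
Consequently $v$ maps every ideal of $B$ onto an ideal of $S$.

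\claim{2} If $v(f)\mid v(f')$, then $hf'\in fB$ for some $h\in B$ with $v(h)=1$.

\medskip

The set $\{v(h)\mid hf'\in fB\}$ is an ideal of $S$, so it is enough to show that it is contained in no prime $p$. We use the following observation: if $\varphi\in B$ and $\varphi_p=0$, then $uv(\varphi)=0$ for some $u\notin p$, and hence $([u],u)\varphi=0$. This settles the case $f'_p=0$.

Suppose that $f'_p\neq0$. Then $f_p\neq0$. Every basis element that occurs in $f_p$ or $f'_p$ is the $p$-component of an element of $H$. Among these elements of $H$, choose $h_0$ with $v(h_0)_p=v(f)_p$. Apply Lemma~\ref{lem:compare} to $h_0$ and each of them, and let $\varepsilon\in H$ be the product of the resulting elements $(\gamma,e)$. Then $v(\varepsilon)\notin p$, and there are $f_1,f_2\in B$ with
\[
(\varepsilon f)_p=(f_1h_0)_p\quad\text{and}\quad(\varepsilon f')_p=(f_2h_0)_p.
\]
The first equation gives $v(f_1)_pv(h_0)_p=v(h_0)_p\neq0$, so $v(f_1)\notin p$. The element $\varepsilon(f_1f'-f_2f)$ has $p$-component zero, and so it is annihilated by some $([u],u)$ with $u\notin p$. Thus $h=([u],u)\varepsilon f_1$ satisfies $hf'\in fB$ and $v(h)\notin p$. This proves Claim 2.

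\medskip

Finally, let $R$ be the localization of $B$ at $\{h\in B\mid v(h)=1\}$, and extend $v$ to $R$ by $v(f/h)=v(f)$. Then $v:R\to S$ is multiplicative and onto. By Claim 2, $r\mid r'$ in $R$ if and only if $v(r)\mid v(r')$. Hence $\cS(R)\cong S$. By \eqref{eq:gcd}, for large $m$ the element $f+T^mf'$ divides both $f$ and $f'$ in $R$, so it generates $fR+f'R$. Therefore $R$ is a B\'ezout ring.
\end{proof}

\section{Applications to commutative rings and multiplicative lattices}

We first combine the last two sections into an answer to the representation problem in terms of dimension, and relate it to radical factorization. We then show that the rings which occur cannot be captured by any choice of axioms. A Pr\"ufer lattice is called reduced if its monoid of compact elements is reduced.

\begin{theorem}\label{thm:dim} The following are equivalent for an integer $d\geq0$.
\begin{enumerate}
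\item Every B\'ezout monoid of dimension at most $d$ is representable.
\item Every Pr\"ufer lattice of dimension at most $d$ is isomorphic to the multiplicative lattice of ideals of a ring.
\item $d=0$.
\end{enumerate}
For reduced monoids and lattices, the corresponding statements {\rm(1)} and {\rm(2)} are equivalent to $d\leq1$.
\end{theorem}

\begin{proof} In both settings, (1) $\Rightarrow$ (2) follows from Lemma~\ref{lem:lattice}, (2) $\Rightarrow$ (3) from Corollary~\ref{cor:counter}, and (3) $\Rightarrow$ (1) from Lemma~\ref{lem:lowdim} and Theorem~\ref{thm:arch}.
\end{proof}

\begin{remark}\label{rem:radical} Theorem~\ref{thm:arch} also applies to one-dimensional lattices that are not reduced. Suppose that $\cL=\cL(S)$ is a Pr\"ufer lattice such that, for each maximal element $m$ and each $x\in\cL$, the localization $x_m$ is $0_m$ or a power of $m$. This is the local structure found in \cite[Lemma 4.4]{OR}. If $s_m\neq0$, then $(sS)_m=m^j$ for some $j$, and so $s_m\mid c_m^j$ for every $c\in m$. These relations pass to all primes inside $m$. Hence $S$ is locally archimedean, and $\cL$ is the lattice of ideals of a B\'ezout ring.

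In contrast, radical factorization of the regular elements alone does not make a Pr\"ufer lattice the lattice of ideals of a ring. Let $S$ be the one-dimensional monoid of Corollary~\ref{cor:counter}. For $x\in X$ of type $\{1,2\}$, let $\pi_x\in S$ be $\pi$ at $x$ and $1$ elsewhere. Then $\pi_xS=\{s\mid s(x)\neq1\}$ is a maximal ideal. If $s\in S[F]$ is not a zero divisor, then neither is $s(x)$ for any $x\in X_F$, so $s$ is a finite product of elements $\pi_x$. Every ideal containing $s$ is generated by one of the finitely many divisors of $s$, and is therefore a product of maximal ideals.
\end{remark}

The next lemma shows that the obstruction of Section 4 disappears when the sets $\Omega_i$ are as small as possible. The reason is that each point can then be assigned one path through the cube, so that commutativity is never needed.

\begin{lemma}\label{lem:small} Let $\cV$ be the $n$-cube associated with a twisted cube $(A_I)$, and let $\Omega_1=\cdots=\Omega_n=\lambda$. Then $S_\lambda(\cV,\Omega)$ is representable.
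\end{lemma}

\begin{proof} We identify an ordinal $\xi<\lambda$ with the box $(\xi,\ldots,\xi)$. Since $\lambda$ is regular, every box is contained in one of these. For $x\in X$, order $I(x)$ according to the size of the ordinals $x_i$, and break ties by the size of $i$. Then $I(x|\xi)$ is an initial segment of $I(x)$, and its own order is the induced one. Let $\varphi_{x,\xi}:A_{I(x|\xi)}\to A_{I(x)}$ be the composite of the maps of the twisted cube that add the remaining indices in this order. It induces $f_{I(x|\xi),I(x)}$, and
\[
\varphi_{x,\eta}\circ\varphi_{x|\eta,\xi}=\varphi_{x,\xi}\quad\text{for }\xi\leq\eta<\lambda.
\]

Let $R[\xi]$ be the ring of all $r\in\prod_{x\in X}A_{I(x)}$ such that $r(x)=\varphi_{x,\xi}(r(x|\xi))$ for every $x$. The displayed equation shows that $R[\xi]\subseteq R[\eta]$ for $\xi\leq\eta$. Restriction is an isomorphism $R[\xi]\cong\prod_{x\in X_\xi}A_{I(x)}$. So $R[\xi]$ is a product of chain rings, and hence a B\'ezout ring, and the map $r\mapsto(r(x)A_{I(x)})_x$ induces an isomorphism $\cS(R[\xi])\cong S[\xi]$. It follows that $R=\bigcup_{\xi<\lambda}R[\xi]$ is a B\'ezout ring with $\cS(R)\cong S_\lambda(\cV,\Omega)$.
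\end{proof}

Recall that the language $L_{\infty\lambda}$ allows conjunctions of arbitrary sets of formulas and quantification over fewer than $\lambda$ variables at a time. We use the standard back-and-forth criterion \cite[Chapter 5]{Dic}. Suppose that $\Phi$ is a nonempty family of isomorphisms from substructures of $M$ to substructures of $M'$. Suppose also that for every $\phi\in\Phi$ and every subset $Y$ of $M$ (resp.\ $M'$) with $|Y|<\lambda$, some member of $\Phi$ extends $\phi$ and has $Y$ in its domain (resp.\ range). Then $M$ and $M'$ satisfy the same sentences of $L_{\infty\lambda}$.

\begin{theorem}\label{thm:axioms} For every infinite cardinal $\lambda$ there are reduced B\'ezout monoids $S$ and $S'$ that satisfy the same sentences of $L_{\infty\lambda}$, such that $S$ is representable and $S'$ has no weak representation.
\end{theorem}

\begin{proof} After replacing $\lambda$ with its successor if necessary, we may assume that $\lambda$ is regular. Let $\cV$ be the $4$-cube associated with Example~\ref{ex:four}. Let $\Omega_i=\lambda$ for all $i$, and choose $\Omega'$ with $\lambda\leq|\Omega'_1|<\cdots<|\Omega'_4|$. Put $S=S_\lambda(\cV,\Omega)$ and $S'=S_\lambda(\cV,\Omega')$. Both are reduced. By Lemma~\ref{lem:small}, $S$ is representable, and by Theorem~\ref{thm:four}, $S'$ has no weak representation.

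Let $F$ and $F'$ be boxes for $\Omega$ and $\Omega'$. Bijections $F_i\to F'_i$ induce a bijection $X_F\to X'_{F'}$ that preserves types, and hence an isomorphism $S[F]\to S'[F']$. Let $\Phi$ be the family of all these isomorphisms. Extending the bijections to larger boxes extends the isomorphism. Any set of fewer than $\lambda$ elements of $S$ lies in $S[\tilde F]$ for some box $\tilde F$ containing $F$. Since $|\Omega'_i\setminus F'_i|\geq\lambda$, the given bijections extend to injections $\tilde F_i\to\Omega'_i$. The same argument applies with $S$ and $S'$ interchanged. Thus $\Phi$ satisfies the back-and-forth criterion.
\end{proof}

\begin{corollary}\label{cor:axioms} For no infinite cardinal $\lambda$ can any of the following classes of monoids be axiomatized by sentences of $L_{\infty\lambda}$.
\begin{enumerate}
\item The monoids of principal ideals of B\'ezout rings, or of reduced B\'ezout rings.
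\item The monoids of finitely generated ideals of arithmetical rings.
\item The monoids of principal ideals of arbitrary commutative rings.
\end{enumerate}
\end{corollary}

\begin{proof} Each class contains the monoid $S$ of Theorem~\ref{thm:axioms}. By Remark~\ref{rem:weak}, none of them contains $S'$.
\end{proof}

By the Jaffard--Kaplansky--Ohm theorem, the monoids of principal ideals of B\'ezout domains are described by finitely many first-order axioms. Corollary~\ref{cor:axioms} shows that there is no description of this kind once zero divisors are admitted, even in the absence of nilpotent elements.

\end{document}
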